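\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\into}{\hookrightarrow}
\newcommand{\Xdot}{\dot X}
\newcommand{\wH}{\omega_{H^\infty}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
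\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\title[Triebel-Lizorkin spaces without $\mR_s$-sectoriality]
{The $H^\infty$-calculus in generalized Triebel-Lizorkin spaces without $\mR_s$-sectoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kunstmann and Ullmann proved that an $\mR_s$-sectorial operator in a Banach function space has a
bounded $H^\infty$-calculus in its generalized Triebel-Lizorkin spaces. We remove the assumption of
$\mR_s$-sectoriality. If the norm is computed from the resolvent on the boundary of a sector, the
conclusion holds for every sectorial operator and all $0<s\le\infty$. For $s\ge1$ we find the exact
angle of the calculus, and we characterize the single auxiliary functions that work for all
sectorial operators. The heat semigroup provides such functions if $1<s<\infty$, and there are none
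if $s\in\{1,\infty\}$. Sharpness is shown by one self-adjoint operator, which is extremal in $L^p$
whenever $1<p<\infty$ and $p\ne s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Dore's theorem \cite{Dore}, every invertible sectorial operator $A$ in a Banach space $X$ has a
bounded $H^\infty$-calculus in the real interpolation spaces $(X,D(A))_{\theta,s}$. These are the
Besov spaces of $A$. If $X$ is a Banach function space, one can also form the Triebel-Lizorkin norms
\begin{equation}\label{intro-TL}
\Big\|\Big(\int_0^\infty|t^{-\theta}\ph(tA)x|^s\,\frac{dt}{t}\Big)^{1/s}\Big\|_X .
\end{equation}
The corresponding spaces $\Xdot^\theta_{s,A,\ph}$, $1\le s\le\infty$, were introduced by Kunstmann
and Ullmann \cite{KU}. Their main result \cite[Theorem 4.25]{KU} says that $A$ has a bounded
$H^\infty$-calculus in these spaces, of angle at most $\omega_{\mR_s}(A)$, \emph{provided that $A$
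is $\mR_s$-sectorial}. This hypothesis has no counterpart in Dore's theorem, and for $s\ne2$ it can
fail even for self-adjoint operators in $L^2$. In this paper we determine to what extent it can be
dropped.

For $\mR_s$-sectorial operators the spaces were later obtained by $\ell^s$-interpolation
\cite{Ku15}; see \cite{LL} for a general framework. Beyond that class, the results known to us
concern the case $s=2$. The closest work is the memoir of Kalton, Lorist and Weis \cite{KLW}, which
deals with square functions given by a Euclidean structure. In its Section 5.3 the hypothesis is
weakened to an ``almost'' version, cf.\ also \cite{KKW}. Its Section 5.4 treats arbitrary sectorial
operators: a bounded calculus is obtained in a one-parameter family of square function spaces, and a
drop of the angle is related to the coincidence of such spaces. This is the model for Theorems
\ref{thm-main} and \ref{thm-angle} below, whose case $s=2$ should essentially be credited to
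\cite{KLW}. Comparison of square functions by means of operators acting in the variable $t$ is also
developed in \cite{KW16,HH}. These works rely on the Hilbert space $L^2(dt/t)$, in particular on
Plancherel's theorem, and do not cover $s\neq2$.

Our results are as follows. Let $A$ be any sectorial operator in $X$ and $\theta\in\R$. For
$\omega(A)<\nu<\pi$ we consider the space $\Xdot^\theta_{s,A}[\nu]$ with the (quasi-)norm
\begin{equation}\label{intro-res}
\Big\|\Big(\int_{\del\Sigma_\nu}|\la^{1/2}A^{\theta+1/2}R(\la,A)x|^s\,
\frac{|d\la|}{|\la|}\Big)^{1/s}\Big\|_X .
\end{equation}
This is \eqref{intro-TL} with two auxiliary functions, one for each ray. If $A$ is $\mR_s$-sectorial
and $\nu>\omega_{\mR_s}(A)$, it is the space of \cite{KU} (Corollary \ref{cor-KU}).
\begin{itemize}
\item For all $0<s\le\infty$ and $\sigma>\nu$, the operator $A$ has a bounded
$H^\infty(\Sigma_\sigma)$-calculus in $\Xdot^\theta_{s,A}[\nu]$. If $1<s<\infty$, one may take
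$\sigma=\nu$. The estimate holds pointwise almost everywhere, with a constant independent of $A$ and
$X$ (Theorem \ref{thm-main}). For each $s\in[1,\infty]$ this range of $\sigma$ is best possible
(Proposition \ref{prop-sharp}).
\item For $s\in[1,\infty]$ the spaces $\Xdot^\theta_{s,A}[\nu]$ increase strictly with $\nu$ up to a
critical angle $\omega_s(A)$ and are constant beyond it. The angle of the calculus equals
$\min\{\nu,\omega_s(A)\}$ (Theorem \ref{thm-angle}).
\item A single function $\ph$ in \eqref{intro-TL} gives a bounded calculus of angle at most
$\alpha<\pi$ for all sectorial operators if and only if $1<s<\infty$ and its Mellin transform
satisfies an explicit multiplier condition (Theorem \ref{thm-single}). For $\ph(z)=z^me^{-z}$,
$m>\theta$, the condition holds with the optimal value $\alpha=\pi/2$ (Corollary \ref{cor-heat}). To
our knowledge this characterization is new also for $s=2$.
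\end{itemize}

For the positive results we fix a point of the underlying measure space and apply scalar complex
analysis to the values of the resolvent at that point. Pointwise estimates in this spirit go back to
Stein's $g$-function inequality for multipliers of Laplace transform type \cite{Stein}. The negative
results all come from one operator, for which an inequality between norms of the form
\eqref{intro-TL} holds only if it holds for every sectorial operator (Theorem \ref{thm-T}). Its
construction plays Rademacher functions against disjointly supported functions, as in
\cite[Example 2.16]{KU} and in the counterexamples to maximal regularity that originate in
\cite{KL,Fackler}.

Section \ref{sec-prelim} collects the tools. In Section \ref{sec-norms} we define the spaces, prove
the pointwise estimates and construct the extremal operator. Section \ref{sec-main} contains the
main theorems. In Section \ref{sec-concl} we draw two further consequences, one of which answers a
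question from \cite{LM12}.

\section{Preliminaries}\label{sec-prelim}

As in \cite{KU}, $X$ is a complex Banach function space over a $\sigma$-finite measure space
$\Omega$, with the Fatou property and absolutely continuous norm. Sectorial operators are injective
with dense domain and range. We write $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$, and $A$ denotes a
sectorial operator in $X$ of type $\omega(A)$. All angles are at most $\pi$. The usual modifications
for $s=\infty$ are understood.

\subsection{Functional calculus and extrapolation}

Let $\rho(z)=z(1+z)^{-2}$, let $X_{-m}$ be the completion of $X$ for the norm $\|\rho(A)^mx\|_X$,
and put $U=\bigcup_mX_{-m}$ and $\mD=\bigcap_m\rho(A)^mX$. If $f$ is holomorphic on $\Sigma_\sigma$,
$\sigma>\omega(A)$, with polynomial growth at $0$ and $\infty$, then $f(A)$ acts on $U$, and
$f\mapsto f(A)$ is multiplicative \cite[Section 6.3]{Haase}. In particular $A^\theta$ is a bijection
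of $U$ which commutes with all $f(A)$.

We mostly use the variable $w=\log z$. For a function $h$ on the strip
$S_\sigma=\{|\im w|<\sigma\}$ we write $h(B):=(h\circ\log)(A)$, and $\|h\|_{\infty,\sigma}$ is its
supremum norm. With $e_\eta(w)=e^{i\eta w}$, $\eta\in\R$, we have $e_\eta(B)=A^{i\eta}$ and
$\|e_\eta\|_{\infty,\sigma}=e^{\sigma|\eta|}$. Boundaries of strips are positively oriented.

Let $\mH_\sigma$ be the space of holomorphic functions $\psi$ on $S_\sigma$ such that for each
$\gamma<\sigma$ there are $C,\eps>0$ with $|\psi(w)|\le Ce^{-\eps|\re w|}$ on $S_\gamma$. An example
is $W(w)=e^{-w^2}$. For functions denoted by $\psi$, $\tilde\psi$ or $\chi$, a subscript means
translation: $\psi_a=\psi(\cdot+a)$. The Fourier transform
$\hat\psi(\xi)=\int_\R e^{-i\xi t}\psi(t)\,dt$ of $\psi\in\mH_\sigma$ is smooth, and a shift of the
contour gives
\begin{equation}\label{decay}
|\hat\psi(\xi)|+|\hat\psi'(\xi)|\le C_\gamma e^{-\gamma|\xi|}\qquad(\gamma<\sigma).
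\end{equation}
For $\omega(A)<\gamma<\sigma$ and $g\in\mH_\sigma$, the Dunford integral yields
\begin{equation}\label{dunford}
\|g(B)\|\le C_\gamma\|g\|_{L^1(\del S_\gamma)}
\end{equation}
in $X$ and in each $X_{-m}$. The next lemma is a form of Calder\'on's reproducing formula, cf.\
\cite[Section 6.4]{Haase}.

\begin{lemma}\label{lem-calderon}
Let $\omega(A)<\gamma<\sigma$, $0\ne\psi\in\mH_\sigma$ and $x\in U$. Suppose that
$r\mapsto\psi(r+B)x$ is a bounded continuous $X$-valued function. Then for all $g\in\mH_\sigma$ we
have $g(B)x\in X$ and, with $C$ independent of $g$ and $x$,
\[
\|g(B)x\|_X\le C\int_{\del S_\gamma}|g(w)|\int_\R e^{-|r+\re w|}\,\|\psi(r+B)x\|_X\,dr\,|dw|.
\]
\end{lemma}

\begin{proof}
Let $\tilde\psi(w)=c\,\overline{\psi(\bar w)}\,W(w)$, with $c$ chosen so that
$\int_\R\tilde\psi\psi=1$. Then $\int_\R\tilde\psi_r\psi_r\,dr=1$ on $S_\sigma$. Hence
$g=\int_\R g\tilde\psi_r\psi_r\,dr$ as a Bochner integral in $L^1(\del S_\gamma)$, and by
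\eqref{dunford}
\begin{equation}\label{calderon}
g(B)x=\int_\R(g\tilde\psi_r)(B)\,\psi(r+B)x\,dr
\end{equation}
in some $X_{-m}$. Now estimate $(g\tilde\psi_r)(B)$ in $X$ by \eqref{dunford}.
\end{proof}

Let $Z$ be the space of $x\in U$ with $\|x\|_Z:=\sup_{t\in\R}\|W(t+B)x\|_X<\infty$. It contains $X$
and will serve as an ambient space. The lemma gives
\begin{equation}\label{Zcalc}
\|g(B)x\|_X\le C_\gamma\|g\|_{L^1(\del S_\gamma)}\|x\|_Z\qquad(g\in\mH_\sigma,\ x\in Z).
\end{equation}
It follows that $Z\into X_{-1}$, that $Z$ is complete, and that $Z$ is invariant under $h(B)$ for
$h\in H^\infty(S_\sigma)$. Moreover, every identity between functions in $\mH_\sigma$ whose limits,
series or integrals converge in $L^1(\del S_\gamma)$ may be evaluated at $B$ and applied to
$x\in Z$.

We shall construct two operators from their eigenvectors.

\begin{lemma}\label{lem-eigen}
Let $0\le\alpha<\pi$ and let $R_\la$, $\la\ne0$, $|\arg\la|>\alpha$, be bounded operators on a
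Banach space such that $\la R_\la$ is uniformly bounded outside $\Sigma_\sigma$ for each
$\sigma>\alpha$. Suppose that there is a total set of vectors $u$, each with a number $\la_u>0$,
such that $R_\la u=(\la-\la_u)^{-1}u$ for all $\la$. Then $R_\la=R(\la,M)$ for a sectorial operator
$M$ with $\omega(M)\le\alpha$, and $Mu=\la_uu$.
\end{lemma}

\begin{proof}
The resolvent identity and the strong limits $-tR_{-t}\to I$ as $t\to\infty$ and $tR_{-t}\to0$ as
$t\downarrow0$ hold on the total set, hence everywhere. By the first limit, $R_\la$ is the resolvent
of a densely defined operator. By the second, this operator is injective with dense range.
\end{proof}

\subsection{Functions with values in a Banach function space}

A continuous function $u:\R\to X^N$ has a jointly measurable representative on $\R\times\Omega$. Its
sections at the points of $\Omega$ are called \emph{paths}. Bochner integrals can be computed
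pathwise, and holomorphic functions have representatives with holomorphic paths
\cite[Section 2.2]{KU}. For $0<s\le\infty$ we equip $\C^N$ with the $\ell^s$-norm, write
$\|\cdot\|_s$ for the norm of $L^s(\R;\C^N)$, and let $|u|_s$ be the function on $\Omega$ given by
the $L^s$-norms of the paths. We put $\|u\|_{X(L^s)}=\|\,|u|_s\|_X$.

If $u_n\to u$ locally uniformly in $X^N$, then a subsequence of any subsequence converges almost
everywhere on $\R\times\Omega$, because $X\into L^1_{loc}$. Thus the Fatou property gives
\begin{equation}\label{fatou}
\|u\|_{X(L^s)}\le\liminf_n\|u_n\|_{X(L^s)} .
\end{equation}

\begin{lemma}\label{lem-lines}
Let $0<s\le\infty$, and let $F$ be a bounded holomorphic $X$-valued function on an open strip
containing $\{y_0\le\im\zeta\le y_1\}$. Put $n(y)=|F(\cdot+iy)|_s$, and let
$y=(1-\vartheta)y_0+\vartheta y_1$ with $0<\vartheta<1$. At almost every point where $n(y_0)$ and
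$n(y_1)$ are finite,
\begin{itemize}
\item[(1)] $n(y)\le n(y_0)^{1-\vartheta}n(y_1)^\vartheta$,
\item[(2)] $\big\|\big(\sup_{j\le t\le j+1}|F(t+iy)|\big)_{j\in\Z}\big\|_{\ell^s}
\le C(s,y_0,y,y_1)\max\{n(y_0),n(y_1)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The area integral of $|F(\zeta)|e^{-|\re\zeta|}$ converges in $X$. By the mean value property,
almost every path $\Phi$ is therefore $O(e^{|\re\zeta|})$ on closed substrips. Fix such a path
$\Phi\neq0$, and let $\Phi^\eps(\zeta)=e^{-\eps\zeta^2}\Phi(\zeta)$. Integrals and suprema of
log-subharmonic functions are log-subharmonic when they are continuous. So
$\log\|\Phi^\eps(\cdot+\zeta)\|_s$ is subharmonic in $\zeta$. It depends only on $\im\zeta$ and is
therefore convex in $\im\zeta$. Letting $\eps\downarrow0$ we obtain (1), simultaneously for all $y$.

For $s=\infty$, (2) follows at once. For $s<\infty$ let $\delta=\min\{1,y-y_0,y_1-y\}$. The
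sub-mean-value inequality for $|\Phi|^s$ on discs of radius $\delta$ bounds the $s$-th power of the
left side of (2) by $C\int_{y-\delta}^{y+\delta}n(v)^s\,dv$, and (1) applies.
\end{proof}

\subsection{$\mR_s$-boundedness and Fourier multipliers}

Let $1\le s\le\infty$. A set $\mathcal T\subseteq L(X)$ is \emph{$\mR_s$-bounded} if
$\|(\sum_j|T_jx_j|^s)^{1/s}\|_X\le C\|(\sum_j|x_j|^s)^{1/s}\|_X$ for all finite families
$T_j\in\mathcal T$, $x_j\in X$. The same estimate then holds for integrals over strongly continuous
families in $\mathcal T$, and it persists under averaging against $L^1$-functions of norm at most
one \cite[2.11--2.13]{KU}. The operator $A$ is \emph{$\mR_s$-sectorial} if
$\{\la R(\la,A):\la\notin\overline{\Sigma}_\sigma\}$ is $\mR_s$-bounded for some
$\sigma\in(\omega(A),\pi)$, and $\omega_{\mR_s}(A)$ is the infimum of these $\sigma$.

We write $m(D)$ for the Fourier multiplier on $\R$ with symbol $m$, and use the following known
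facts.
\begin{itemize}
\item[(F1)] Let $1<s<\infty$. Then $\|m(D)\|_{L(L^s)}\le C_s(\|m\|_\infty+\Var m)$ (Stechkin's
theorem). The operators $m(D)$ with $m\in C^1(\R)$ and $|m(\xi)|+|\xi m'(\xi)|\le1$ form an
$\mR_2$-bounded set in $L^s(\R)$ (the $\ell^2$-valued Mikhlin theorem for diagonal symbols, cf.\
\cite{KuW}).
\item[(F2)] Let $s\in\{1,\infty\}$ and let $m$ be continuous. If $\|m(D)g\|_s\le C\|g\|_s$ whenever
$\hat g\in C_c^\infty$, then $m$ is the Fourier transform of a finite measure. Every such transform
satisfies
\begin{equation}\label{means}
\lim_{R\to\infty}\frac1R\Big(\int_0^Rm(\xi)\,d\xi-\int_{-R}^0m(\xi)\,d\xi\Big)=0,
\end{equation}
since both means tend to the mass of the measure at $0$.
\item[(F3)] If a sectorial operator $M$ in $L^s(\R)$, $1<s<\infty$, has a bounded
$H^\infty(\Sigma_\sigma)$-calculus and $\sigma<\sigma'<\pi$, then
$\{f(M):\|f\|_{H^\infty(\Sigma_{\sigma'})}\le1\}$ is $\mR_2$-bounded \cite[Theorem 5.3]{KW01}.
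\end{itemize}

\section{$s$-power function norms for sectorial operators}\label{sec-norms}

\subsection{Definition and elementary properties}

\begin{definition}
A \emph{kernel} is a nonzero $\psi\in\mH_\beta^N$, where $N\in\N$. Whenever it is used with an
operator $A$, we assume $\beta>\omega(A)$. For $0<s\le\infty$ and $x\in Z$ let
\[
\mG_{s,\psi}x=|\psi(\cdot+B)x|_s,\qquad \|x\|_{s,\psi}=\|\mG_{s,\psi}x\|_X,\qquad
Y_{s,\psi}=\{x\in Z:\|x\|_{s,\psi}<\infty\}.
\]
If $\theta\in\R$ and $\psi(w)=e^{-\theta w}\ph(e^w)$, we put
$\Xdot^\theta_{s,A,\ph}=A^{-\theta}Y_{s,\psi}$ with the norm $\|A^\theta x\|_{s,\psi}$.
\end{definition}

Since $\psi(\log t+B)A^\theta=t^{-\theta}\ph(tA)$, this norm is \eqref{intro-TL}. By the next
proposition the requirement $x\in Z$ is no restriction for $s\ge1$. Thus we work with the
realization of the spaces inside $U$ given in \cite[Proposition 4.10]{KU}.

\begin{prop}\label{prop-basic}
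Let $1\le s\le\infty$ and let $\psi\in\mH_\beta^N$ be a kernel.
\begin{itemize}
\item[(1)] $Y_{s,\psi}$ is a Banach space and $\mD\subseteq Y_{s,\psi}\into Z$. It contains every
$x\in U$ for which $\psi(\cdot+B)x$ is a continuous $X^N$-valued function of finite $X(L^s)$-norm.
\item[(2)] For $x\in Y_{s,\psi}$ the vectors $x_n=W(B/n)x\in\mD$ satisfy
$\|x_n\|_{s,\psi}\le C_0\|x\|_{s,\psi}$. If $s<\infty$, then $x_n\to x$ in $Y_{s,\psi}$.
\item[(3)] Let $\chi$ be a kernel and $h\in H^\infty(S_\sigma)$, $\sigma>\omega(A)$. If
$\|h(B)x\|_{s,\chi}\le K\|x\|_{s,\psi}$ holds on $\mD$, then it holds on $Y_{s,\psi}$ with $C_0K$ in
place of $K$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\gamma\in(\omega(A),\beta)$.

(1) If $x=\rho(A)y\in\mD$, then $q(w)=\frac1{2\pi i}\rho(e^w)e^wR(e^w,A)y$ belongs to
$L^1(\del S_\gamma;X)$, and
\begin{equation}\label{repr}
g(B)x=\int_{\del S_\gamma}g(w)q(w)\,dw
\end{equation}
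for all bounded holomorphic $g$ on a larger strip. Hence
$\mG_{s,\psi}x\le\int_{\del S_\gamma}\|\psi_w\|_s|q(w)|\,|dw|\in X$.

Now let $x\in U$ be such that $u=\psi(\cdot+B)x$ is continuous with finite $X(L^s)$-norm. Choose a
nonzero component $\psi^0$ of $\psi$ and put $\psi^1=\int_0^1\psi^0_t\,dt\in\mH_\beta$. Taking
Fourier transforms shows that $\psi^1\ne0$. By H\"older's inequality along paths,
\begin{equation}\label{br}
b(r):=\|\psi^1(r+B)x\|_X\le\|\mathbf 1_{[r,r+1]}u\|_{X(L^s)}\le\|u\|_{X(L^s)}.
\end{equation}
Lemma \ref{lem-calderon} gives $\|x\|_Z\le C\|u\|_{X(L^s)}$. Completeness now follows from that of
$Z$, \eqref{Zcalc} and \eqref{fatou}.

(2) We have $\psi(t+B)x_n=W(t/n)u(t)+E_n(t)$, where
\[
E_n(t)=d_{n,t}(B)x,\qquad d_{n,t}(w)=\big(W(w/n)-W(-t/n)\big)\psi(t+w).
\]
Choose $\delta\in(0,\frac12]$ such that $|\psi(w)|+|\psi'(w)|\le Ce^{-2\delta|\re w|}$ on
$\overline S_\gamma$. Let $w\in\del S_\gamma$ and $a=\re w$. For $v$ on the segment from $-t$ to $w$
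we have $|W'(v/n)|\le Ce^{-\delta|a|/n}e^{\delta|t+a|}$. Therefore
\[
|d_{n,t}(w)|+|\del_td_{n,t}(w)|\le\frac Cn\,e^{-\delta|a|/n}\,(1+|t+a|)\,e^{-\delta|t+a|}.
\]
We apply the embedding $W^{1,1}(\R)\into L^s(\R)$ along paths, and then Lemma \ref{lem-calderon}
with $\psi^1$. This gives
\begin{align*}
\|E_n\|_{X(L^s)}&\le C\int_\R\big(\|E_n(t)\|+\|E_n'(t)\|\big)\,dt\\
&\le\frac Cn\int_\R\int_\R e^{-\delta|a|/n}e^{-|r+a|}\,b(r)\,dr\,da
\le\frac Cn\int_\R e^{-\delta|r|/n}\,b(r)\,dr .
\end{align*}
With \eqref{br} the uniform bound follows. Let $s<\infty$. Dominated convergence in $X$ shows that
$W(\cdot/n)u\to u$ in $X(L^s)$ and, by \eqref{br}, that $b(r)\to0$ as $|r|\to\infty$. The latter
implies $\|E_n\|_{X(L^s)}\to0$.

(3) By \eqref{Zcalc}, $\chi(t+B)h(B)x_n\to\chi(t+B)h(B)x$ locally uniformly in $t$. Use
\eqref{fatou} and (2).
\end{proof}

\subsection{Pointwise estimates for the resolvent norms}

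Let $\kappa(w)=(2\sinh\frac w2)^{-1}$. This function is odd and satisfies
$\kappa(w+2\pi i)=-\kappa(w)$. Its poles are the points of $2\pi i\Z$, and its residue at $0$ is
$1$. The Fourier transform of $(2\cosh\frac t2)^{-1}$ is $\pi/\cosh\pi\xi$, so a shift of the
contour gives
\begin{equation}\label{kappahat}
\widehat{\kappa(\cdot+iy)}(\xi)=-2\pi i\,e^{-y\xi}\Lambda(\xi),\qquad
\Lambda(\xi)=\frac1{1+e^{-2\pi\xi}},\qquad 0<y<2\pi .
\end{equation}
For $\omega(A)<\nu<\pi$ we consider the kernel
$\kappa^\nu=(\kappa(\cdot+i\nu),\kappa(\cdot-i\nu))\in\mH_\nu^2$. In subscripts we write $\nu$ for
$\kappa^\nu$, and we put $\Xdot^\theta_{s,A}[\nu]=A^{-\theta}Y_{s,\nu}$. For $x\in Z$ the function
\[
F_x(\zeta)=\kappa(\zeta-B)x=e^{\zeta/2}A^{1/2}R(e^\zeta,A)x,\qquad
\omega(A)<|\im\zeta|<2\pi-\omega(A),
\]
is holomorphic with values in $X$ and bounded on closed substrips, by \eqref{Zcalc}. It changes sign
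under translation by $2\pi i$, and
\[
\mG_{s,\nu}x=\Big(\int_{\del S_\nu}|F_x(\zeta)|^s\,|d\zeta|\Big)^{1/s}.
\]
So the norm of $\Xdot^\theta_{s,A}[\nu]$ is \eqref{intro-res}.

\begin{prop}\label{prop-pointwise}
Let $0<s\le\infty$, $\omega(A)<\nu<\sigma\le\pi$ and $x\in Z$. The following inequalities hold almost
everywhere on $\Omega$.
\begin{itemize}
\item[(1)] $\mG_{s,\chi}x\le C(s,\nu,\chi)\,\mG_{s,\nu}x$ for $\chi\in\mH_\sigma^N$.
\item[(2)] $\mG_{s,\nu}(h(B)x)\le C(s,\nu,\sigma)\,\|h\|_{\infty,\sigma}\,\mG_{s,\nu}x$ for
$h\in H^\infty(S_\sigma)$.
\item[(3)] $\mG_{s,\nu}(h(B)x)\le C(s)\,\|h\|_{\infty,\nu}\,\mG_{s,\nu}x$ for $h\in H^\infty(S_\nu)$,
if $1<s<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\nu'\in(\nu,\sigma)$. We apply Lemma \ref{lem-lines}(2) to $F_x$ with $y_0=\nu$,
$y_1=2\pi-\nu$ and $y\in\{\nu',2\pi-\nu'\}$. Convolution with $(e^{-\eps|j|})_{j\in\Z}$ is bounded
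on $\ell^s$ for all $s>0$. Hence for each $\eps>0$
\begin{equation}\label{conv}
\Big\|\int_{\del S_{\nu'}}e^{-\eps|t-\re\zeta|}\,|F_x(\zeta)|\,|d\zeta|\Big\|_{L^s(dt)}
\le C\,\mG_{s,\nu}x\qquad\text{a.e.}
\end{equation}
Let $\omega(A)<\gamma<\nu$. For $w\in\overline S_\gamma$ and $\la\in\del S_\nu$ the residue theorem
gives
\begin{align*}
\chi(t+w)&=\frac1{2\pi i}\int_{\del S_{\nu'}}\chi(t+\zeta)\kappa(\zeta-w)\,d\zeta,\\
\big(h(w)-h(\la)\big)\kappa(\la-w)&=\frac1{2\pi i}\int_{\del S_{\nu'}}
\kappa(\la-\zeta)h(\zeta)\kappa(\zeta-w)\,d\zeta .
\end{align*}
Both integrals converge in $L^1(\del S_\gamma)$ with respect to $w$. Consequently
\begin{align}
\chi(t+B)x&=\frac1{2\pi i}\int_{\del S_{\nu'}}\chi(t+\zeta)F_x(\zeta)\,d\zeta,\label{cauchy}\\
F_{h(B)x}(\la)&=h(\la)F_x(\la)+\frac1{2\pi i}\int_{\del S_{\nu'}}
\kappa(\la-\zeta)h(\zeta)F_x(\zeta)\,d\zeta .\notag
\end{align}
Only scalar factors multiply $F_x$ here, and $|\kappa(\la-\zeta)|\le Ce^{-|\re(\la-\zeta)|/2}$. So
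(1) and (2) follow from \eqref{conv}.

For (3) we exchange the roles of the two contours. Let $\nu<\nu'<\pi$ and $\la\in\del S_{\nu'}$. The
function $h$ has boundary values almost everywhere on $\del S_\nu$. Cauchy's formula on smaller
strips and dominated convergence give, as above,
\[
F_{h(B)x}(\la)=\frac1{2\pi i}\int_{\del S_\nu}\kappa(\la-\zeta)h(\zeta)F_x(\zeta)\,d\zeta .
\]
Along paths, the right side is a $2\times2$ matrix of convolution operators applied to $hF_x$. By
\eqref{kappahat} and the sign change of $\kappa$, their symbols are $\pm e^{-y\xi}\Lambda(\xi)$ with
$0<y<2\pi$. The function $e^{-y\xi}\Lambda(\xi)$ is log-concave with values in $(0,1)$, so its
variation is at most $2$. By (F1),
$\mG_{s,\nu'}(h(B)x)\le C(s)\|h\|_{\infty,\nu}\,\mG_{s,\nu}x$. Let $\nu'\downarrow\nu$ along a
sequence and use Fatou's lemma.
\end{proof}

Lemma \ref{lem-lines}(2) also gives $|F_x(t+i\pi)|\le C\,\mG_{s,\nu}x$ for all $t$. By Lemma
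\ref{lem-calderon} we thus have $Y_{s,\nu}\into Z$ for $0<s<1$ as well, and by \eqref{fatou} these
spaces are quasi-Banach spaces.

\subsection{Scalar inequalities}

In the rest of this section $1\le s\le\infty$. For kernels $\psi,\chi$ and a bounded holomorphic
function $h$ on a strip $S_\sigma$, let $K_s(\chi,\psi;h)\in[0,\infty]$ be the least $K$ such that
\begin{equation}\label{scalar}
\Big\|\sum_kc_kh(a_k)\chi_{a_k}\Big\|_s\le K\,\Big\|\sum_kc_k\psi_{a_k}\Big\|_s
\end{equation}
for all finite families $c_k\in\C$, $a_k\in\R$. No operator is involved in this definition. Since
$|e_\eta|=1$ on $\R$, we have $K_s(\psi,\psi;e_\eta)=K_s(e_\eta\psi,\psi;1)$.

\begin{prop}\label{prop-scalar}
Let $K=K_s(\chi,\psi;h)<\infty$.
\begin{itemize}
\item[(1)] Let $A$ be any sectorial operator such that $\psi,\chi,h$ are defined on a strip
$S_\beta$ with $\beta>\omega(A)$. Then $\mG_{s,\chi}(h(B)x)\le K\mG_{s,\psi}x$ a.e.\ for $x\in\mD$.
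Hence $\|h(B)x\|_{s,\chi}\le C_0K\|x\|_{s,\psi}$ for $x\in Y_{s,\psi}$.
\item[(2)] If $h=1$, then $\|\chi*v\|_s\le K\|\psi*v\|_s$ for $v\in L^1(\R)$, and
$|\hat\chi(\xi)|\le K|\hat\psi(\xi)|$ for $\xi\in\R$.
\end{itemize}
\end{prop}

\begin{proof}
Let $E\subseteq L^s$ be the closed span of the $\psi_a$, $a\in\R$. By \eqref{scalar} there is an
operator $L$ on $E$ of norm at most $K$ with $L\psi_a=h(a)\chi_a$.

(1) The maps $w\mapsto\psi_w$ and $w\mapsto h(w)\chi_w$ are holomorphic from $S_\beta$ to $L^s$. The
identity theorem, applied first in $L^s/E$, shows that $\psi_w\in E$ and $L\psi_w=h(w)\chi_w$ for
all $w\in S_\beta$. Let $x\in\mD$. Almost every path $\tilde q$ of the function $q$ in \eqref{repr}
is integrable. The corresponding paths of $\psi(\cdot+B)x$ and $\chi(\cdot+B)h(B)x$ are the Bochner
integrals $\int\psi_w\tilde q(w)\,dw$ and $\int h(w)\chi_w\tilde q(w)\,dw$, and $L$ maps the first
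to the second. The last assertion is Proposition \ref{prop-basic}(3).

(2) We have $\psi*v=\int\psi_{-a}v(a)\,da\in E$ and $L(\psi*v)=\chi*v$. Take
$v(t)=R^{-1/s}e^{i\xi t}W(t/R)$. Then $\|v\|_s=\|W\|_s$ and
\[
\|\psi*v-\hat\psi(\xi)v\|_s\le\int_\R|\psi(r)|\,\|W(\cdot-r/R)-W\|_s\,dr\to0\qquad(R\to\infty).
\]
The same holds for $\chi$, and the claim follows.
\end{proof}

\subsection{An extremal operator}

We now show that for one particular operator the scalar inequalities are also necessary.

\begin{theorem}\label{thm-T}
There is a self-adjoint operator $T\ge1$ in $L^2(0,\infty)$ whose resolvents extend, for each
$1<p<\infty$, to the resolvents of an invertible sectorial operator $T_p$ in $L^p(0,\infty)$ with
$\omega(T_p)=0$, and which has the following properties. Let $A=T_p$ and
$s\in[1,\infty]\setminus\{p\}$, and let $\psi,\chi$ be kernels.
\begin{itemize}
\item[(1)] If $\|x\|_{s,\chi}\le C\|x\|_{s,\psi}$ for all $x\in\mD$, then $K_s(\chi,\psi;1)\le C$.
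\item[(2)] If $\|h(B)x\|_{s,\psi}\le C\|h\|_{\infty,\sigma}\|x\|_{s,\psi}$ for all $x\in\mD$ and
$h\in H^\infty(S_\sigma)$, then $K_s(\psi,\psi;h)\le C\|h\|_{\infty,\sigma}$ for all such $h$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: Construction.} Consider the orthonormal system formed by the Rademacher functions on
$(0,1)$, extended by zero, and the indicators $\mathbf 1_{[n,n+1)}$, $n\ge1$. Its members have norm
one in every $L^p$. By Khintchine's inequality and duality, for every bounded family $(\la_b)$
indexed by the system, the series $\sum_b\la_b\langle x,b\rangle b$ converges in $L^p$ and has norm
at most $C_p\sup_b|\la_b|\,\|x\|_p$.

For each $d\ge1$ fix a real orthogonal matrix $O=(o_{lk})_{l,k=0}^d$ with
\[
o_{0k}\ne0\quad(1\le k\le d),\qquad\sum_{l,k}|o_{lk}-\delta_{lk}|\le1 .
\]
A small rotation in the plane spanned by $(1,0,\dots,0)$ and $(0,1,\dots,1)$ will do.

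A \emph{pattern} consists of $d\ge1$, rational numbers $a_1,\dots,a_d$, and a type, I or II. We
always put $a_0=0$. Choose a sequence of patterns, indexed by $j\in\N$, in which each pattern occurs
infinitely often. We suppress the dependence of $d$, $a_k$ and $O$ on $j$. Choose $\tau_j\to\infty$
such that the intervals $I_j=\tau_j+[\min_ka_k,\max_ka_k]$ are disjoint and contained in
$(0,\infty)$. To each $j$ assign members $b_{j,0},\dots,b_{j,d}$ of the orthonormal system, using
each member at most once. In type I, $b_{j,0}$ is a Rademacher function and the others are
indicators. In type II, $b_{j,0}$ is an indicator and the others are Rademacher functions.

Let $P$ be the orthogonal projection onto the closed span of all $b_{j,l}$. The vectors
$u_{j,k}=\sum_lo_{lk}b_{j,l}$, $0\le k\le d$, form an orthonormal basis of its range. Define $T$ by
\[
Tu_{j,k}=e^{\tau_j+a_k}u_{j,k},\qquad T=I\ \text{ on }\ker P .
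\]

\emph{Step 2: Sectoriality.} Let $g$ be of bounded variation on $[0,\infty)$, and let $\Delta$ be
the diagonal matrix with entries $g(\tau_j+a_k)$. In the basis $(b_{j,l})_l$, the $j$-th block of
$g(\log T)$ is
\[
O\Delta O^\top=\Delta+(O\Delta-\Delta O)O^\top .
\]
The entries of $O\Delta-\Delta O$ are $o_{lk}(g(\tau_j+a_k)-g(\tau_j+a_l))$, so their moduli add up
to at most $\osc_{I_j}g$. For $(O\Delta-\Delta O)O^\top$ the corresponding sum is at most
$2\osc_{I_j}g$. The operators $\langle\cdot,b\rangle b'$ have norm one in $L^p$ and the $I_j$ are
disjoint. Hence
\[
\|g(\log T)\|_{L(L^p)}\le C_p'\|g\|_\infty+2\Var g .
\]
For $g(t)=\la(\la-e^t)^{-1}$ the right side is bounded uniformly in $|\arg\la|\ge\eps$, for each
$\eps>0$. The $u_{j,k}$ and the kernel of $P$ in $L^p$ form a total set of eigenvectors. Lemma
\ref{lem-eigen} gives $T_p$, and $g(t)=e^{-t}$ gives its inverse. Note that $u_{j,k}\in\mD$ and
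$\|u_{j,k}\|_{s,\psi}=\|u_{j,k}\|_p\|\psi\|_s\le2\|\psi\|_s$.

\emph{Step 3: Test vectors.} By continuity it suffices to prove \eqref{scalar} for rational
$a_1,\dots,a_d$. Take the pattern with these numbers, of type I if $s<p$ and of type II if $s>p$.
Let $J$ be a set of $n\geq2$ indices carrying this pattern, and let
$\gap J=\min\{|\tau_j-\tau_{j'}|:j\ne j'\in J\}$. For fixed $n$ the gap can be made arbitrarily
large. For $c\in\C^d$ put
\[
x_J(c)=\sum_{j\in J}\sum_{k=1}^d\frac{c_k}{o_{0k}}\,u_{j,k},\qquad
g_l=\sum_{k=1}^d\frac{o_{lk}}{o_{0k}}\,c_k\psi_{a_k}.
\]
Then $g_0=\sum_kc_k\psi_{a_k}$ and
\[
\psi(t+B)x_J(c)=\sum_{l=0}^d\ \sum_{j\in J}g_l(t+\tau_j)\,b_{j,l}.
\]
Consider the $L^p(L^s)$-norm of the inner sum for a fixed $l$. If the $b_{j,l}$ are indicators, it
equals $n^{1/p}\|g_l\|_s$. If they are Rademacher functions, the paths over $(0,1)$ are the finitely
many functions $\sum_j\pm g_l(\cdot+\tau_j)$. Since $g_l$ decays exponentially, the norm then tends
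to $n^{1/s}\|g_l\|_s$ as $\gap J\to\infty$. By our choice of the type, the larger power of $n$
belongs to $l=0$. With $q=\min\{p,s\}$ we conclude that
\begin{equation}\label{amplify}
\limsup_{\gap J\to\infty}\Big|\,n^{-1/q}\|x_J(c)\|_{s,\psi}
-\Big\|\sum_kc_k\psi_{a_k}\Big\|_s\Big|
\le n^{-|1/p-1/s|}\sum_{l=1}^d\|g_l\|_s .
\end{equation}
The right side tends to $0$ as $n\to\infty$. Applying this to $\psi$ and to $\chi$ proves (1).

\emph{Step 4: Proof of (2).} Assume first that $h(w)\to0$ uniformly on $S_\sigma$ as
$|\re w|\to\infty$, and put $H=\sum_{j\in J}h(\cdot-\tau_j)$. Let $\gap J\to\infty$ with $n$ fixed.
Then $\limsup\|H\|_{\infty,\sigma}\le\|h\|_{\infty,\sigma}$, and $H(\tau_j+a_k)\to h(a_k)$ for
$j\in J$. With $c_k'=h(a_k)c_k$ it follows that $\|H(B)x_J(c)-x_J(c')\|_{s,\psi}\to0$. Apply the
hypothesis to $H$ and $x_J(c)$, use \eqref{amplify} for $c$ and $c'$, and let $n\to\infty$. This
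gives $K_s(\psi,\psi;h)\le C\|h\|_{\infty,\sigma}$. For general $h$ apply this to $hW(\cdot/m)$,
whose norm is at most $e^{\sigma^2/m^2}\|h\|_{\infty,\sigma}$, and let $m\to\infty$ in
\eqref{scalar}.
\end{proof}

\section{The $H^\infty$-calculus in generalized Triebel-Lizorkin spaces}\label{sec-main}

\begin{definition}
Let $Y\subseteq U$ be one of the spaces above and $\sigma\in(\omega(A),\pi]$. We say that $A$ has a
\emph{bounded $H^\infty(\Sigma_\sigma)$-calculus in $Y$} if $f(A)Y\subseteq Y$ and
$\|f(A)x\|_Y\le C\|f\|_{H^\infty(\Sigma_\sigma)}\|x\|_Y$ for all $f\in H^\infty(\Sigma_\sigma)$ and
$x\in Y$. The infimum of these $\sigma$ is denoted by $\wH(A;Y)$.
\end{definition}

If $1\le s<\infty$ and $\sigma<\pi$, the part of $A$ in $Y$ is then sectorial, with dense domain and
range by Proposition \ref{prop-basic}(2), and its calculus is the restriction of $f\mapsto f(A)$.
Since $A^\theta$ commutes with $f(A)$, the property holds in $\Xdot^\theta_{s,A,\ph}$ if and only if
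it holds in $Y_{s,\psi}$. Thus every statement about $Y_{s,\psi}$ below is a statement about all
$\theta\in\R$.

\subsection{The calculus for arbitrary sectorial operators}

\begin{theorem}\label{thm-main}
Let $A$ be a sectorial operator in $X$, and let $0<s\le\infty$, $\theta\in\R$ and
$\omega(A)<\nu<\pi$. Let $\sigma\in(\nu,\pi]$, or let $\sigma=\nu$ and $1<s<\infty$.
\begin{itemize}
\item[(1)] $A$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus in $\Xdot^\theta_{s,A}[\nu]$. The
bound depends only on $s,\nu,\sigma$, and only on $s$ if $1<s<\infty$.
\item[(2)] $A$ also has a bounded $H^\infty(\Sigma_\sigma)$-calculus in the inhomogeneous space
$X\cap\Xdot^\theta_{s,A}[\nu]$ if $\theta>0$ and $A^{-1}\in L(X)$, or if $A$ has such a calculus in
$X$.
\end{itemize}
\end{theorem}

\begin{proof}
For (1) take norms in Proposition \ref{prop-pointwise}(2),(3). The second case of (2) is then clear.
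In the first case choose an integer $m>\theta$. We have
$A^{-\theta}=(1+A^{-1})^mA^{m-\theta}(1+A)^{-m}$, which maps $Z$ boundedly into $X$ by
\eqref{Zcalc}. So $\Xdot^\theta_{s,A}[\nu]\into X$, and (1) applies.
\end{proof}

The range of $\sigma$ cannot be enlarged, and no other choice of finitely many auxiliary functions
in $\mH_\nu$ gives an angle smaller than $\nu$.

\begin{prop}\label{prop-sharp}
Let $1<p<\infty$, $s\in[1,\infty]\setminus\{p\}$ and $A=T_p$.
\begin{itemize}
\item[(1)] If $\psi\in\mH_\beta^N$ is a kernel and $A$ has a bounded
$H^\infty(\Sigma_\sigma)$-calculus in $Y_{s,\psi}$, then $\sigma\ge\beta$.
\item[(2)] If $s\in\{1,\infty\}$, then $A$ has no bounded $H^\infty(\Sigma_\nu)$-calculus in
$Y_{s,\nu}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Apply Theorem \ref{thm-T}(2) to $h=e_\eta$ and use Proposition \ref{prop-scalar}(2). For
$\xi,\eta\in\R$ and $v\in L^1(\R)$ we obtain
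\begin{equation}\label{necessary}
\|(e_\eta\psi)*v\|_s\le Ce^{\sigma|\eta|}\|\psi*v\|_s,\qquad
|\hat\psi(\xi-\eta)|\le Ce^{\sigma|\eta|}|\hat\psi(\xi)| .
\end{equation}
Choose $\xi_0$ with $\hat\psi(\xi_0)\ne0$, put $\xi=\xi_0+\eta$ and let $\eta\to\infty$. By
\eqref{decay} we get $\sigma\ge\beta$.

(2) Otherwise \eqref{necessary} holds with $\psi=\kappa^\nu$ and $\sigma=\nu$. Let
$\hat g\in C_c^\infty$, $\eta>0$ and $\hat v(\xi)=e^{\nu\xi}\hat g(\xi-\eta)$. By \eqref{kappahat},
\[
\widehat{\psi*v}(\xi+\eta)=-2\pi i\,\Lambda(\xi+\eta)\,\hat g(\xi)\,
\big(1,\,-e^{-2(\pi-\nu)(\xi+\eta)}\big).
\]
This tends to $-2\pi i(\hat g,0)$ in $C_c^\infty$ as $\eta\to\infty$, so
$\|\psi*v\|_s\to2\pi\|g\|_s$. The first component of the Fourier transform of $(e_\eta\psi)*v$ at
$\xi+\eta$ is $-2\pi i\,e^{\nu\eta}\Lambda(\xi)\hat g(\xi)$. Hence $\|\Lambda(D)g\|_s\le C\|g\|_s$.
This contradicts (F2), because $\Lambda$ has the limits $0$ at $-\infty$ and $1$ at $+\infty$.
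\end{proof}

\subsection{The exact angle}

Let $1\le s\le\infty$. All our spaces embed continuously into $Z$, so equal spaces have equivalent
norms. By Proposition \ref{prop-pointwise}(1), $Y_{s,\nu}\into Y_{s,\nu'}$ for $\nu<\nu'$.

\begin{lemma}\label{lem-critical}
There is a unique $\omega_s(A)\in[\omega(A),\pi]$ such that $Y_{s,\nu}$ is strictly increasing for
$\nu\in(\omega(A),\omega_s(A))$ and constant for $\nu\in(\omega_s(A),\pi)$.
\end{lemma}

\begin{proof}
Let $\omega(A)<\nu_0<\nu_1<\nu_2<\pi$. It suffices to show that $Y_{s,\nu_0}=Y_{s,\nu_1}$ implies
$Y_{s,\nu_0}=Y_{s,\nu_2}$. Apply Lemma \ref{lem-lines}(1) to $F_x$ on the lines $\im\zeta=\nu_j$ and
on the lines $\im\zeta=2\pi-\nu_j$, and use H\"older's inequality in $X$. For $x\in\mD$ this gives
\[
\|x\|_{s,\nu_0}\le C\|x\|_{s,\nu_1}\le C\|x\|_{s,\nu_0}^{1-\vartheta}\|x\|_{s,\nu_2}^\vartheta
\]
with some $\vartheta\in(0,1)$. So $\|x\|_{s,\nu_0}\le C^{1/\vartheta}\|x\|_{s,\nu_2}$ on $\mD$, and
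Proposition \ref{prop-basic}(3) finishes the proof.
\end{proof}

\begin{theorem}\label{thm-angle}
Let $A$ be a sectorial operator in $X$, $\psi\in\mH_\beta^N$ a kernel and $\omega(A)\le\alpha<\beta$.
The following are equivalent.
\begin{itemize}
\item[(1)] $\wH(A;Y_{s,\psi})\le\alpha$.
\item[(2)] For each $\sigma>\alpha$ we have
$\|A^{i\eta}x\|_{s,\psi}\le C_\sigma e^{\sigma|\eta|}\|x\|_{s,\psi}$ for all $\eta\in\R$,
$x\in Y_{s,\psi}$.
\item[(3)] $Y_{s,\psi}=Y_{s,\nu}$ for all $\nu\in(\alpha,\pi)$.
\end{itemize}
In particular, for all $\theta\in\R$ and $\nu\in(\omega(A),\pi)$,
\[
\wH\big(A;\Xdot^\theta_{s,A}[\nu]\big)=\min\{\nu,\omega_s(A)\}.
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm-main} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. Assume (2). By
Lemma \ref{lem-critical} it suffices to prove (3) for $\nu\in(\alpha,\beta)$. For such $\nu$ we have
$Y_{s,\nu}\into Y_{s,\psi}$ by Proposition \ref{prop-pointwise}(1).

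For the converse let $\chi$ be a component of $\kappa^\nu$, let $\psi^0$ be a nonzero component of
$\psi$, and let $\alpha<\sigma<\gamma<\nu$. Choose $\delta>0$ and $\phi\in C_c^\infty$, supported in
an interval on which $\widehat{\psi^0}$ has no zeros, such that
$\sum_{j\in\Z}\phi(\cdot-j\delta)=1$. Define $v_j$ by
$\hat v_j=\hat\chi\cdot(\phi/\widehat{\psi^0})(\cdot-j\delta)$. By \eqref{decay},
\[
\|v_j\|_1\le C(\|\hat v_j\|_2+\|\hat v_j'\|_2)\le Ce^{-\gamma\delta|j|}.
\]
Hence the series $\sum_j\int_\R v_j(r)(e_{j\delta}\psi^0)(w-r)\,dr$ converges uniformly on
$\overline S_\sigma$ and in $L^1(\del S_\sigma)$. Its sum is $\chi(w)$: for real $w$ compare Fourier
transforms, and then use the identity theorem. Thus for $x\in Y_{s,\psi}$
\[
\chi(t+B)x=\sum_j\int_\R v_j(r)\,e^{ij\delta(t-r)}\,\psi^0(t-r+B)A^{ij\delta}x\,dr .
\]
Young's inequality along paths and (2) give
$\|x\|_{s,\chi}\le\sum_j\|v_j\|_1\|A^{ij\delta}x\|_{s,\psi}\le C\|x\|_{s,\psi}$. This proves (3).

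Finally take $\psi=\kappa^\nu$ and $\beta=\nu$. For $\alpha\in[\omega(A),\nu)$ we have shown that
$\wH(A;Y_{s,\nu})\le\alpha$ if and only if $\omega_s(A)\le\alpha$. Since $\wH(A;Y_{s,\nu})\le\nu$,
the formula follows.
\end{proof}

We can now recover the homogeneous case of \cite[Theorem 4.25]{KU}. The argument for the
independence of the kernel is standard, cf.\ \cite{LM04,KKW,KLW}.

\begin{cor}\label{cor-KU}
Let $\omega(A)<\nu_0<\pi$, and suppose that
$\{\la^{1/2}A^{1/2}R(\la,A):0\neq\la\in\del\Sigma_{\nu_0}\}$ is $\mR_s$-bounded. Then
$\omega_s(A)\le\nu_0$. For each kernel $\psi\in\mH_\beta^N$ with $\beta>\nu_0$ we have
$Y_{s,\psi}=Y_{s,\nu}$ for all $\nu\in(\nu_0,\pi)$, and $\wH(A;Y_{s,\psi})=\omega_s(A)$. The
hypothesis holds if $A$ is $\mR_s$-sectorial and $\nu_0>\omega_{\mR_s}(A)$.
\end{cor}

\begin{proof}
By \eqref{cauchy} on the contour $\del S_{\nu_0}$, the set $\{g(t+B):t\in\R\}$ has $\mR_s$-bound at
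most $C\|g\|_{L^1(\del S_{\nu_0})}$ for $g\in\mH_\beta$. For nonzero $\psi,\chi\in\mH_\beta$ and
$x\in Z$, formula \eqref{calderon} gives
$\chi(t+B)x=\int_\R(\chi\tilde\psi_r)(t+B)\,\psi(t+r+B)x\,dr$. Hence
\[
\|x\|_{s,\chi}\le C\int_\R\|\chi\tilde\psi_r\|_{L^1(\del S_{\nu_0})}\,dr\ \|x\|_{s,\psi},
\]
and the integral is finite. So all kernels on strips larger than $S_{\nu_0}$ define the same space,
and Theorem \ref{thm-angle} applies. The last assertion follows from \cite[Lemma 3.5]{KU}.
\end{proof}

\subsection{Spaces defined by a single auxiliary function}

We turn to the norms \eqref{intro-TL} with one scalar function $\ph$. Note that $\hat\psi$ is the
Mellin transform of $t^{-\theta}\ph(t)$.

\begin{theorem}\label{thm-single}
Let $1\le s\le\infty$, $0\ne\psi\in\mH_\beta$, $0<\alpha<\pi$ and $p\in(1,\infty)\setminus\{s\}$.
The following are equivalent.
\begin{itemize}
\item[(1)] $\wH(A;Y_{s,\psi})\le\alpha$ for every $X$ and every sectorial operator $A$ in $X$ with
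$\omega(A)<\beta$.
\item[(2)] $\wH(A;Y_{s,\psi})\le\alpha$ for $A=T_p$.
\item[(3)] We have $1<s<\infty$, the function $\hat\psi$ has no real zeros, and for each
$\sigma>\alpha$ the set
\[
\big\{e^{-\sigma|\eta|}m_\eta(D):\eta\in\R\big\},\qquad
m_\eta(\xi)=\frac{\hat\psi(\xi-\eta)}{\hat\psi(\xi)},
\]
is $\mR_2$-bounded in $L^s(\R)$.
\end{itemize}
\end{theorem}

For $s=2$, condition (3) just says that
$|\hat\psi(\xi-\eta)|\le C_\sigma e^{\sigma|\eta|}|\hat\psi(\xi)|$ for all $\sigma>\alpha$. For
$s\in\{1,\infty\}$ the theorem shows that the self-adjoint operator $T$ in $L^2$ has no calculus of
angle less than $\pi$ in any space defined by a single function. So the use of two functions in
Theorem \ref{thm-main} cannot be avoided.

\begin{proof}
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). By Theorem \ref{thm-T}(2), for all $\sigma\in(\alpha,\pi)$ we have
\begin{equation}\label{scalar-calc}
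K_s(\psi,\psi;h)\le C_\sigma\|h\|_{\infty,\sigma}\qquad(h\in H^\infty(S_\sigma)),
\end{equation}
and hence \eqref{necessary}. A zero of $\hat\psi$ would therefore force $\hat\psi\equiv0$. So each
$g$ with $\hat g\in C_c^\infty$ has the form $\psi*v$ with $v\in L^1$, and \eqref{necessary} gives
$\|m_\eta(D)g\|_s\le Ce^{\sigma|\eta|}\|g\|_s$.

Suppose that $s\in\{1,\infty\}$. By (F2), $m=m_{-1}$ is the Fourier transform of a finite measure,
and so is every polynomial in $|m|^2$. By \eqref{necessary}, $|m|$ is bounded above and away from
zero. Thus $\log|m|$ is a uniform limit of such polynomials, and it satisfies \eqref{means}. On the
other hand, for $0<\gamma<\beta$, \eqref{decay} yields
\[
\int_0^R\log|m|-\int_{-R}^0\log|m|
=\Big(\int_R^{R+1}+\int_{-R}^{-R+1}-\,2\int_0^1\Big)\log|\hat\psi|\le-2\gamma R+C .
\]
This is a contradiction, so $1<s<\infty$.

The closed span of the $\psi_a$ contains all $\psi*v$ and is therefore $L^s(\R)$. By
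\eqref{scalar-calc} there are operators $L_h$ on $L^s(\R)$ with $L_h\psi_a=h(a)\psi_a$ and
$\|L_h\|\le C_\sigma\|h\|_{\infty,\sigma}$. Lemma \ref{lem-eigen}, applied to those with
$h(w)=(\la-e^w)^{-1}$, gives a sectorial operator $M$ in $L^s(\R)$ with $\omega(M)\le\alpha$ and
$M\psi_a=e^a\psi_a$. Testing on the $\psi_a$ shows that $f(M)=L_{f\circ\exp}$. So $M$ has a bounded
$H^\infty(\Sigma_\sigma)$-calculus for all $\sigma>\alpha$. Moreover
$m_\eta(D)\psi_a=(e_\eta\psi)(\cdot+a)$, that is,
\begin{equation}\label{group}
V_\eta\psi_a=e^{i\eta a}\psi_a,\qquad\text{where }V_\eta g:=e_{-\eta}\cdot m_\eta(D)g .
\end{equation}
Hence $V_\eta=M^{i\eta}$. Since $|V_\eta g|=|m_\eta(D)g|$, assertion (3) follows from (F3).

(3)$\Rightarrow$(1). Condition (3) implies $|m_\eta|\le C_\sigma e^{\sigma|\eta|}$ for all
$\sigma>\alpha$, so $\alpha\ge\beta>\omega(A)$ by \eqref{decay}. In view of Proposition
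\ref{prop-scalar}(1) it suffices to prove \eqref{scalar-calc}. We use a variant of the known
argument that derives an $H^\infty$-calculus from an $\mR$-bounded group, cf.\ \cite{KW16,HH}.

As before the $\psi_a$ are total in $L^s(\R)$, so \eqref{group} defines a $C_0$-group. Let
$\alpha<\sigma_0<\sigma$. The set $\{e^{-\sigma_0|\eta|}V_\eta:\eta\in\R\}$ is $\mR_2$-bounded. Put
\[
Qg=\Big(\int_\R|V_\eta g|^2e^{-2\sigma|\eta|}\,d\eta\Big)^{1/2}.
\]
Then $\|Qg\|_s\le C\|g\|_s$, and
$\|g\|_s=\|(\int_0^1|V_{-\eta}V_\eta g|^2\,d\eta)^{1/2}\|_s\le C\|Qg\|_s$.

By the Paley-Wiener theorem, $v\mapsto\int_\R v(\eta)e^{-\sigma|\eta|}e_\eta\,d\eta$ is an
isomorphism of $L^2(\R)$ onto the Hardy space $H^2(S_\sigma)$. For $g=\sum_kc_k\psi_{a_k}$ and
$t\in\R$, duality in $L^2(d\eta)$ therefore gives
\[
Qg(t)\approx\sup\Big\{\Big|\sum_kc_k\psi(t+a_k)\Phi(a_k)\Big|:\|\Phi\|_{H^2(S_\sigma)}\le1\Big\}.
\]
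Multiplication by $h$ has norm at most $\|h\|_{\infty,\sigma}$ on $H^2(S_\sigma)$. Hence
$Q(\sum_kc_kh(a_k)\psi_{a_k})\le C\|h\|_{\infty,\sigma}Qg$ pointwise. Taking $L^s$-norms yields
\eqref{scalar-calc}.
\end{proof}

\begin{cor}\label{cor-heat}
Let $1<s<\infty$, $\theta\in\R$, $m>\theta$, $r>\frac12$ and $\ph(z)=z^m\exp(-z^r)$. Every sectorial
operator $A$ in $X$ with $\omega(A)<\frac\pi{2r}$ satisfies
\[
\wH\big(A;\Xdot^\theta_{s,A,\ph}\big)\le\frac\pi{2r}.
\]
Equality holds for $A=T_p$ if $p\ne s$.
\end{cor}

\begin{proof}
Put $a=m-\theta$ and $\alpha=\frac\pi{2r}$. Then $\psi(w)=e^{aw}\exp(-e^{rw})$ belongs to
$\mH_\alpha$, and by Stirling's formula
\begin{equation}\label{stirling}
\hat\psi(\xi)=\frac1r\,\Gamma\Big(\frac{a-i\xi}r\Big),\qquad
|\hat\psi(\xi)|\approx(1+|\xi|)^{a/r-1/2}e^{-\alpha|\xi|}.
\end{equation}
Hence $|m_\eta|\le C(1+|\eta|)^{|a/r-1/2|}e^{\alpha|\eta|}$. Let $\Theta=\hat\psi'/\hat\psi$. The
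series $(\log\Gamma)''(z)=\sum_{n\ge0}(n+z)^{-2}$ shows that $|\Theta'(\xi)|\le C(1+|\xi|)^{-1}$.
Therefore
\[
|\xi m_\eta'(\xi)|=|\xi|\,|\Theta(\xi-\eta)-\Theta(\xi)|\,|m_\eta(\xi)|
\le C(1+|\eta|)^2|m_\eta(\xi)| .
\]
By (F1), condition (3) of Theorem \ref{thm-single} holds. The lower bound for $T_p$ is Proposition
\ref{prop-sharp}(1).
\end{proof}

The case $r=1$ covers every bounded analytic semigroup with the usual norm built from
$t^{m-\theta}A^me^{-tA}x$. By varying $r$ one obtains, for every sectorial operator, a single
auxiliary function whose angle is as close to $\omega(A)$ as one likes. In contrast, the functions
$z^m(1+z)^{-2m}$ and $z^me^{-\sqrt z}$, $m>|\theta|$, have kernels in $\mH_\pi$. By Proposition
\ref{prop-sharp}(1) they give no angle less than $\pi$ for $T_p$, $p\ne s$.

\section{Concluding remarks}\label{sec-concl}

1. Let $X=L^p$, $1<p,s<\infty$ and $\omega(A)<\nu<\pi/2$. Then $\Xdot^\theta_{s,A}[\nu]$ is
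isometric to a closed subspace of $L^p(L^s)$, so it is a UMD space. In a UMD space, a bounded
$H^\infty$-calculus of angle less than $\pi/2$ implies maximal $L^q$-regularity for $1<q<\infty$,
see \cite{KuW}. By Theorem \ref{thm-main}, $A$ thus has maximal regularity in
$\Xdot^\theta_{s,A}[\nu]$, whether or not it has maximal regularity in $L^p$.

2. For $\omega(A)<\pi/2$ and $a>0$ let
$\|x\|_{A,a}=\|(\int_0^\infty|(tA)^ae^{-tA}x|^2\,\frac{dt}t)^{1/2}\|_{L^p}$, where $1<p<\infty$.
Le Merdy asked in \cite[Section 4.1]{LM12} whether these square functions are pairwise equivalent
when $A$ is not $\mR$-sectorial. For $p\ne2$ they need not be. Indeed, by Plancherel's theorem,
\eqref{stirling} and Proposition \ref{prop-scalar}, the estimate $\|x\|_{A,a}\le C\|x\|_{A,b}$ holds
for every $A$ if $a\le b$. By Theorem \ref{thm-T}(1), Proposition \ref{prop-scalar}(2) and
\eqref{stirling}, it fails for $A=T_p$ whenever $a>b$.

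3. The condition $p\ne s$ in the negative results is necessary, since for $X=L^s$ the norm
\eqref{intro-TL} is a Besov norm by Fubini's theorem. We have not treated sharpness for $s<1$ or for
$X=L^1$. Theorem \ref{thm-single} also leaves open for which single functions the optimal angle is
attained.

\end{document}
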